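\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\mt}{\mathbb{T}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[The Frenkel-Kontorova model on a quasicrystal in $\mr^d$]{Minimal configurations\\ for the Frenkel-Kontorova model\\ on a quasicrystal of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Frenkel-Kontorova model whose sites form a quasicrystal in $\mr^d$. Under a summability condition on the almost periods, we prove that recurrent minimal configurations have a rotation vector, that this vector is continuous, and that all vectors of $\mr^d$ occur. The condition holds for the Penrose, Ammann-Beenker and icosahedral tilings, and for H\"older quasi-periodic media with arbitrary frequencies. The strength of the potential is unrestricted. For a general quasicrystal, each vector occurs at almost every point of the hull, and for $d\geq2$ the word ``almost'' cannot be removed. This carries out the extension of Aubry-Mather theory to higher dimensional quasicrystals proposed by Gambaudo, Guiraud and Petite.
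\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In dimension $d$, the Frenkel-Kontorova model describes an elastic interface pinned by a medium. Let $\Q\subset\mr^d$ be a uniformly discrete and relatively dense set of {\it sites}. Some pairs of sites are joined by a {\it bond}, and we then write $x\sim y$. The bonds have bounded length, and any two sites $x,y$ are connected by a path of at most $C|x-y|$ bonds. One may think of the vertices and edges of a tiling. We use the supremum norm on $\mr^d$, so that the closed ball $B_r(z)$ is a cube, and we set $B_r=B_r(0)$.

A {\it configuration} $u={(u_x)}_{x\in\Q}$ gives a real height to each site. Its formal energy is
$$\Ee(u)=\sum_{x\in\Q}\Hh_x(u),\qquad \Hh_x(u)=V_x(u_x)+\sum_{y\sim x}U_{xy}(u_x-u_y).$$
The functions $U_{xy}$ and $V_x$ are $C^2$ and satisfy, for some $\Lambda\geq1$:
\begin{itemize}
\item {\it Convexity:} $\Lambda^{-1}\leq U_{xy}''\leq\Lambda$;
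\item {\it Periodicity in the height:} $V_x(t+1)=V_x(t)$;
\item {\it Uniform bounds:} $|U_{xy}(0)|$, $|U'_{xy}(0)|$, $|V_x|$ and $|V_x''|$ are at most $\Lambda$.
\end{itemize}
If $\varphi$ has finite support, $\Ee(u+\varphi)-\Ee(u)$ is a finite sum. We call $u$ {\it minimal in} a set $D$ if this difference is non negative for all such $\varphi$ supported in $D$, and {\it minimal} if one can take $D=\mr^d$. It has {\it rotation vector} $\rho\in\mr^d$ if
$$u_x=\rho\cdot x+o(|x|)\qquad\text{as }|x|\to\infty.$$

The case of a crystal, where all the data are invariant under a lattice, is classical. For $d=1$ it is the theory of Aubry and Le Daeron \cite{AD} and Mather \cite{Ma}. For $d>1$ it is due to Moser \cite{Mo} and Bangert \cite{Ba} in the continuum, and to Blank \cite{Bl} and Koch, de la Llave and Radin \cite{KLR} on lattices. See \cite{LV} for networks with more general symmetry groups. Every vector is then the rotation vector of a minimal configuration which crosses none of its translates. This {\it Birkhoff property} is the source of the compactness on which the theory rests.

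Gambaudo, Guiraud and Petite \cite{GGP} treated a chain of atoms lying on a one dimensional quasicrystal. They proved that minimal configurations have a rotation number, that it is continuous, and that it takes all non negative values. They ended by proposing a theory for quasicrystals in $\mr^d$, $d>1$, modelled on \cite{KLR}. Since then, minimal and calibrated configurations of chains have been studied in \cite{GPT,DS,GPT2}. Trevi\~no \cite{Tr} has constructed equilibria in all dimensions, for a strong quasicrystalline potential, but with no minimality statement. We know of no result giving minimal configurations with prescribed rotation vector on a quasicrystal of dimension $d>1$.

\medskip
{\sl We develop such a theory here, for the model above, in which the lattice of \cite{KLR} is replaced by a quasicrystal.}
\medskip

As in \cite{GGP}, $\Q$ is a {\it quasicrystal} if its patterns $\Q\cap B_r(z)$, taken up to translation, have the following properties:
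\begin{itemize}
\item {\it Finite local complexity:} there are finitely many of them for each $r$;
\item {\it Repetitivity:} the occurrences of each of them are relatively dense;
\item {\it Uniform pattern distribution:} the number of these occurrences per unit volume in $B_R(z)$ has a limit as $R\to\infty$, uniformly in $z$.
\end{itemize}
Lattices are allowed. A datum attached to the sites has {\it short range} if, for some $r$, its value at $x$ depends only on $(\Q-x)\cap B_r$. From now on $\Q$ is a quasicrystal, and the bonds and the functions $U_{xy}$ have short range.

Let $h\in\mr^d$ and $\epsilon>0$. A point $x$ of $\Q\cup(\Q-h)$ is an {\it $\epsilon$-defect} of $h$ unless all of the following hold: $x$ and $x+h$ are sites, the neighbors of $x+h$ are the points $y+h$ with $y\sim x$, $U_{x+h,y+h}=U_{xy}$ for these $y$, and $\sup|V_{x+h}-V_x|\leq\epsilon$.

For $K\geq2$, a length $b\geq K$ is {\it $K$-regular} if every $z\in B_{Kb}$ is within distance $b/K$ of a vector $h$ whose $(1/K)$-defects number at most $b^d/K$ in each ball of radius $b$. Let $L_j$ be the largest integer $L\geq1$ such that $2^j$ is $2^L$-regular, and $L_j=0$ if there is none. The model satisfies {\it condition} (AP) if:
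\begin{itemize}
\item[(AP1)] for all $r,\epsilon>0$, the vectors with no $\epsilon$-defect in $B_r$ are relatively dense;
\item[(AP2)] $\sum_{j\geq0}(1+L_j)^{-2}<\infty$.
\end{itemize}

\noindent{\bf Examples:} We shall check (AP) in the two following cases.
\begin{itemize}
\item[(A)] $\Q$ is a Diophantine cut and project set and $V_x$ has short range. This includes the vertex set of every rhombic Penrose tiling, and those of the Ammann-Beenker and icosahedral Ammann-Kramer tilings.
\item[(B)] $\Q=\mz^d$ and $V_x(t)=V(\xi+\Theta x,t)$, where $V$ is H\"older continuous on $\mt^m\times\mt$, $\xi\in\mt^m$, and $\Theta$ is {\it any} real $m\times d$ matrix.
\end{itemize}

The Birkhoff property has no meaning without periods, and we use recurrence in its place. A configuration $u$ is {\it recurrent} if its increments along the bonds are bounded and if, for all $r,\epsilon>0$, there is a relatively dense set of vectors $h$ with no $\epsilon$-defect in $B_r$ such that
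$$\min_{n\in\mz}\ \max_{x\in\Q\cap B_r}|u_{x+h}-u_x-n|\leq\epsilon.$$
A pair of configurations is recurrent if the same vectors $h$ can be used for both. Some restriction is needed when $d\geq2$: for the harmonic lattice $\mz^2$, the configuration $u_x=x_1x_2$ is minimal and has no rotation vector.

We can now state our main theorem.

\begin{teo}\label{main}
For a Frenkel-Kontorova model in $\mr^d$ which satisfies {\rm(AP)}:
\begin{itemize}
\item[(i)] every recurrent minimal configuration has a rotation vector. Moreover, there is a function $\omega$ tending to $0$ at infinity such that every minimal configuration with a rotation vector $\rho$ satisfies
\begin{equation}\label{unif}
|u_x-u_y-\rho\cdot(x-y)|\leq(1+|\rho|)\,\omega(|x-y|)\,|x-y|\qquad\text{for all sites }x\neq y;
\end{equation}
\item[(ii)] the minimal configurations which have a rotation vector form a closed set for the product topology, and the rotation vector is continuous on this set;
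\item[(iii)] every $\rho\in\mr^d$ is the rotation vector of a recurrent minimal configuration;
\item[(iv)] if $(u,v)$ is a recurrent pair of minimal configurations with the same rotation vector and $n\in\mz$, then $v-u-n$ is everywhere positive, everywhere negative, or identically zero.
\end{itemize}
In Example {\rm(A)} one can take $\omega(r)=C/\log(2+r)$.
\end{teo}

The theorem of \cite{GGP} needs no quantitative hypothesis. Our second result shows that this is special to dimension one, and says what remains true without (AP). Recall that the {\it hull} of $\Q$ is the closure of the set of its translates, two sets being close if they agree on a large ball after a small translation. It is compact and carries a unique invariant probability measure $\mu$ (see \cite{LMS}). Short range data define a model on each of its elements.

\begin{teo}\label{general}
Consider models in which $V_x$ has short range.
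\begin{itemize}
\item[(i)] For every quasicrystal and every $\rho\in\mr^d$, $\mu$-almost every element of the hull carries a minimal configuration with rotation vector $\rho$.
\item[(ii)] For each $d\geq2$ there is such a model, on a quasicrystal in $\mr^d$, for which no minimal configuration has a rotation vector.
\end{itemize}
\end{teo}

The heart of the proof is that a minimal configuration which is close to an affine function at one large scale stays close to the same slope, at all smaller scales and around all points. Section \ref{periods} concerns the medium alone and treats the examples. In Section \ref{cross} we compare a minimal configuration with its translate by an almost period. These two configurations may cross. We show, however, that crossings at a given height force many more crossings slightly lower. After $2d+1$ rounds there is no room left for them, and this lets us go down in scale at the price of a small error on the slope. In Section \ref{proof} we sum these errors by means of (AP2) and deduce Theorem \ref{main}. Theorem \ref{general} is proved in Section \ref{proof2}, and Section \ref{fin} describes what is left open.

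\medskip
\noindent{\bf Remark:} Estimate \eqref{unif} is related to the large scale Lipschitz estimates of homogenization. For linear equations, these are due to Avellaneda and Lin \cite{AL} in periodic media and to Armstrong and Shen \cite{AS} in almost periodic media. Niu, Wang, Xu and Zhuge \cite{NWXZ} recently reached arbitrary frequencies, using a count of bad scales of the same kind as our Lemma \ref{qp}. These works borrow regularity from a uniformly elliptic effective equation, which the Frenkel-Kontorova model does not have in general. We rely instead on a quantitative form of the exchange argument of \cite{AD}, applied to all integer translates at once (compare the cluster swapping of \cite{Sh}), and on an iteration over levels in the manner of De Giorgi.

\medskip
\noindent{\it Nota Bene:} Positive constants $c,C$ depend only on the model, unless otherwise stated. A sum over a subset of $\mr^d$ runs over its sites. We put $|\nabla u|_x=\max_{y\sim x}|u_x-u_y|$. For $z\in\mr^d$, $u(z)$ denotes the value of $u$ at the site nearest to $z$ for the Euclidean distance, ties being broken lexicographically.

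\section{The almost periods of a quasicrystal}\label{periods}

\subsection{Regular scales}
A $K$-regular length is $K'$-regular for $2\leq K'\leq K$. If $b$ is $K$-regular and $K\geq2^{d+1}$, the definition shows that $2b$ and $b/2$ are $2^{-d}K$-regular. Hence
\begin{equation}\label{lip}
L_j\leq j,\qquad |L_{j+1}-L_j|\leq d.
\end{equation}
Condition (AP1) follows from repetitivity in Example (A). In Example (B) it follows from the uniform recurrence of translations of a torus. Only (AP2) needs a proof.

\subsection{Cut and project sets}
A lattice $\Gamma\subset\mr^d\times\mr^m$ is {\it Diophantine} if, for some $c,\tau>0$, every non zero vector $(k,k^*)$ of the dual lattice satisfies $|k|\geq c(1+|k^*|)^{-\tau}$. A {\it window} is a bounded set $P\subset\mr^m$ such that, for some $a>0$ and all $\epsilon\leq1$, the $\epsilon$-neighborhood of $\partial P$ has volume at most $C\epsilon^a$. A polytope, with any part of its boundary, is a window. We call the quasicrystal $\Q$ a {\it Diophantine cut and project set} if it is a finite union of translates of projections to $\mr^d$ of sets $\Gamma\cap(\mr^d\times P_i)$, where $\Gamma$ is Diophantine and the $P_i$ are windows.

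The tilings named in Example (A) have such a description with polytopal windows \cite[Chapter 7]{BG}. In suitable bases, the coordinates of $k$ lie in a fixed fractional ideal of $\mathbb Q(\sqrt5)$ or $\mathbb Q(\sqrt2)$, and those of $k^*$ are their conjugates. Taking the norm of a non zero coordinate gives $|k|\,|k^*|\geq c$, so these lattices are Diophantine.

\begin{lem}\label{cp}
In Example {\rm(A)}, every $b\geq K^C$ is $K$-regular. Thus $L_j\geq cj-1$.
\end{lem}

\begin{proof}
Let $\epsilon$ be small, and apply to $\Gamma$ the map $(x,x^*)\mapsto(\epsilon^\tau x,x^*/\epsilon)$. The non zero dual vectors become $(\epsilon^{-\tau}k,\epsilon k^*)$ and have length at least $c$. By the transference theorem \cite[Chapter XI]{Ca}, the covering radius of a lattice times the length of the shortest non zero dual vector is bounded in terms of the dimension. So $\Gamma$ has a fundamental domain contained in $\{|x|\leq C\epsilon^{-\tau},\ |x^*|\leq C\epsilon\}$. In particular, for each $z\in\mr^d$ there is $(h,h^*)\in\Gamma$ with $|h-z|\leq C\epsilon^{-\tau}$ and $|h^*|\leq C\epsilon$.

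A point of the symmetric difference of $\Q$ and $\Q-h$ comes from a point $(x,x^*)$ of $\Gamma$ with $x^*$ within $C\epsilon$ of some $\partial P_i$. Attach a fundamental domain to each of these lattice points and compare volumes. We find that a ball of radius $b\geq\epsilon^{-\tau}$ contains at most $C\epsilon^ab^d$ points of the symmetric difference. As the data have short range, every defect is at bounded distance from such a point. It remains to take $\epsilon=cK^{-1/a}$.
\end{proof}

\subsection{Quasi-periodic potentials}

\begin{lem}\label{qp}
In Example {\rm(B)}, $\#\{j: L_j<L\}\leq CL$ for every integer $L\geq1$. Consequently {\rm(AP2)} holds.
\end{lem}

\begin{proof}
Let $K=2^L$ and $\epsilon=K^{-p}$, with a large constant $p$. Let $O_j$ be the image of $\mz^d\cap B_{2^j}$ in $\mt^m$ under $\Theta$, and let $\nu_j$ be the measure of its open $\epsilon$-neighborhood. The sequence $\nu_j$ is non decreasing and lies between $\epsilon^m$ and $1$. Hence $\nu_{j+3}<2\nu_j$ for all but $CL$ indices $j$.

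For such an index, every point $o\in O_{j+2}$ is within $2\epsilon$ of $O_{j+1}=O_j-O_j$. Otherwise the subsets $O_j$ and $o+O_j$ of $O_{j+3}$ would have disjoint $\epsilon$-neighborhoods. Since $O_{j+2}=O_{j+1}+O_{j+1}$, it follows by induction that a sum of $n$ points of $O_{j+1}$ is within $2n\epsilon$ of $O_{j+1}$.

Put $b=2^{j+2}K$. Let $z\in B_{Kb}$ and let $x\in\mz^d$ be nearest to $z$. Then $\Theta x$ is a sum of $2K^2$ points of $O_{j+1}$. So there is $x'\in\mz^d\cap B_{2^{j+1}}$ such that $h=x-x'$ satisfies $\dist(\Theta h,\mz^m)\leq4K^2\epsilon$. If $p$ is large enough, $h$ has no $(1/K)$-defect. Since $|h-z|\leq b/K$, the length $b$ is $K$-regular. This proves the first assertion. Grouping the indices $j$ by the dyadic size of $1+L_j$, we get $\sum_j(1+L_j)^{-2}\leq C\sum_i2^i4^{-i}$.
\end{proof}

\section{Crossings of minimal configurations}\label{cross}

Condition (AP) is not used in this section. The constants depend only on $\Lambda$ and on the graph of sites and bonds.

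\subsection{A priori estimates}
We first record the estimates of Meyers and of De Giorgi in the form we need.

\begin{lem}\label{apriori}
There are $\alpha,\sigma\in(0,1)$ with the following property. Let $r\geq C$ and $M\geq1$. Let $u$ be minimal in $B_{2r}(z)$, with $\sum_{B_{2r}(z)}|u_x-a|^2\leq M^2r^{d+2}$ for some $a\in\mr$. Then, for all $y,y'\in B_r(z)$,
$$\sum_{B_r(z)}|\nabla u|^{2+\sigma}\leq CM^{2+\sigma}r^d,\qquad |u(y)-u(y')|\leq CMr^{1-\alpha}(1+|y-y'|)^\alpha.$$
\end{lem}

\begin{proof}
Consider a ball $B_s(y)\subset B_{2r}(z)$ with $s\geq C$. Delete the $V_x$ from the energy and replace $U_{xy}(t)$ by $U_{xy}(t)-U'_{xy}(0)t$. Let $\bar u$ minimize this convex energy among the configurations equal to $u$ outside $B_s(y)$. Uniform convexity and the minimality of $u$ give
$$c\sum|\nabla(u-\bar u)|^2\leq Cs^d+C\sum|\nabla(u-\bar u)|.$$
Hence $\sum|\nabla(u-\bar u)|^2\leq Cs^d$ and $\sum|u-\bar u|^2\leq Cs^{d+2}$.

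In $B_s(y)$, the function $\bar u$ is harmonic for some symmetric conductances lying in $[2/\Lambda,2\Lambda]$. Our graph has bounded degree and is quasi-isometric to $\mr^d$, so it satisfies volume doubling and the Poincar\'e and Sobolev inequalities. Harmonic functions therefore satisfy Caccioppoli's inequality and, by \cite{De}, a scale invariant interior H\"older estimate with some exponent $2\alpha<1$. Let $E(s)$ be the root mean square deviation of $u$ from its mean on $B_s(y)$. Passing from $\bar u$ to $u$ we obtain, for $C/s\leq\theta\leq1/2$,
$$E(\theta s)\leq C\theta^{2\alpha}E(s)+C\theta^{-d/2}s,\qquad s^{-d}\sum_{B_{s/2}(y)}|\nabla u|^2\leq Cs^{-2}E(s)^2+C.$$
Iterating the first inequality with a fixed small $\theta$ gives $E(s)\leq CMr^{1-\alpha}s^\alpha$ for $y\in B_r(z)$ and $C\leq s\leq r$. The H\"older bound follows by comparing means on successive balls.

By the Sobolev-Poincar\'e inequality, the second inequality bounds the $L^2$ mean of $1+|\nabla u|$ on a ball by $C$ times its $L^q$ mean on a fixed dilate of that ball, for some $q<2$. This is also true on balls of bounded radius, because the function is constant on Voronoi cells. By Gehring's lemma \cite[Chapter 6]{Gi}, the $L^{2+\sigma}$ mean is then bounded by $C$ times the $L^2$ mean on a dilate, for some $\sigma>0$. We conclude by covering $B_r(z)$ with balls of radius $cr$.
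\end{proof}

\subsection{Folding a pair of configurations}
Let $u,v$ be any two configurations and let $n$ be an even integer. We set
$$w=v-u,\qquad W=(w-n)_+,\qquad \zeta=\dist(w,\{n,n+2,n+4,\dots\}).$$
With $C_*=\Lambda^2(1+\text{maximal degree})$, we define
$$a_{xy}=(w_x-w_y)^2-(\zeta_x-\zeta_y)^2\geq0,\qquad q_x=\min\Bigl(1,\bigl(\max_{y\sim x}\zeta_y-C_*\zeta_x\bigr)_+\Bigr),$$
$$g_x=q_x^2+\sum_{y\sim x}a_{xy}.$$
We call $g$ the {\it gain} of the pair $(u,v)$ above the level $n$. The next lemma explains the name.

\begin{lem}\label{fold}
Let $A\subset D$ be finite sets of sites. Let $\psi:\Q\to[0,\infty)$ vanish on $A$ and on its neighbors, and satisfy $|\nabla\psi|\leq\kappa\leq1$. Assume that $w\leq n+2\lfloor\psi\rfloor$ at the sites outside $D$ which have a neighbor in $D$. Then there is $\varphi$ supported in $D$, with $|\nabla\varphi|\leq2+|\nabla w|$, such that
$$[\Ee(u+\varphi)-\Ee(u)]+[\Ee(v-\varphi)-\Ee(v)]\leq-c\sum_Ag+C\kappa\sum_{x\in D,\ w_x>n}(1+|\nabla w|_x).$$
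\end{lem}

\begin{proof}
For an even integer $l$, let $\Phi_l(t)=l-\dist(t,\{l,l+2,\dots\})$. This function is $1$-Lipschitz, equals $t$ for $t\leq l$, and is congruent to $t$ or to $-t$ modulo $2$. Moreover $|\Phi_{l+2}-\Phi_l|\leq2$. Choose $\tau$ uniformly at random in $[0,1)$ and put $n_x=n+2\lfloor\psi_x+\tau\rfloor$. Let $w'_x=\Phi_{n_x}(w_x)$ in $D$, and $w'=w$ elsewhere. By assumption, the first formula also holds at the neighbors of $D$. Set
$$u'=u+\frac{w-w'}2,\qquad v'=v-\frac{w-w'}2.$$
Then $u'+v'=u+v$ and $v'-u'=w'$. At each site $\{u'_x,v'_x\}=\{u_x,v_x\}$ modulo $1$, so the total contribution of the $V_x$ is unchanged.

On a bond $xy$, the total contribution of $U_{xy}$ has the form
$$U_{xy}(s+t/2)+U_{xy}(s-t/2),$$
where $s$ is unchanged and $t$ goes from $w_x-w_y$ to $w'_x-w'_y$. This is an even function of $t$, with second derivative in $[1/(2\Lambda),\Lambda/2]$. If $n_x=n_y$, then $|t|$ does not increase, and neither does the energy. If $x\in A$, the energy decreases by at least $ca_{xy}$. The event $n_x\neq n_y$ has probability at most $\kappa$. When it occurs, $|t|$ increases by at most $2$, and the energy by at most $C(1+|w_x-w_y|)$. Nothing changes unless $w>n$ at an endpoint lying in $D$. So for some $\tau$ the total change of energy is at most
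$$-c\sum_{x\in A}\sum_{y\sim x}a_{xy}+C\kappa\sum_{x\in D,\ w_x>n}(1+|\nabla w|_x).$$

On $A$ and its neighbors we have $u'+n-v'=\zeta\geq0$. The energy is invariant under the addition of an integer. For $x\in A$, the mean value theorem therefore gives
$$\frac{\partial\Ee}{\partial u_x}(u')-\frac{\partial\Ee}{\partial u_x}(v')\leq\Lambda\zeta_x+\sum_{y\sim x}\Bigl(2\Lambda\zeta_x-\frac2\Lambda\zeta_y\Bigr)\leq-\frac2\Lambda\Bigl(\max_{y\sim x}\zeta_y-C_*\zeta_x\Bigr).$$
Now add $\epsilon_0q\mathbf 1_A$ to $u'$ and subtract it from $v'$. Since the Hessian of $\Ee$ is bounded, the energy changes by at most $(-2\epsilon_0/\Lambda+C\epsilon_0^2)\sum_Aq_x^2$. For a small constant $\epsilon_0$, the function $\varphi=(w-w')/2+\epsilon_0q\mathbf 1_A$ has the required properties.
\end{proof}

Conversely, if $W$ has slope larger than $\delta$ somewhere, the gain cannot be too small.

\begin{lem}\label{path}
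For $0<\delta\leq1$ and $z,z'\in\mr^d$,
$$|W(z)-W(z')|\leq\delta|z-z'|+2+e^{C/\delta}\sum_{\dist(x,[z,z'])\leq C/\delta}g_x.$$
\end{lem}

\begin{proof}
Consider a simple path with $m\geq1$ bonds. Let $G$ be the sum of $g$ over its sites, and let $\Delta$ be the absolute difference of the values of $W$ at its ends. We claim that
\begin{equation}\label{onepath}
\Delta\leq2+C^mG.
\end{equation}
We may assume $\Delta\geq2$. Along the path, $w$ then passes through an even integer and through an odd integer, both at least $n$. On a bond $xy$ where it passes through the even one, $|w_x-w_y|\geq\zeta_x+\zeta_y$, so that
\begin{equation}\label{touch}
a_{xy}\geq4\zeta_x\zeta_y.
\end{equation}
Thus $\zeta\leq\sqrt G$ at some site of the path.

Suppose that $(C_*+1)^m\sqrt G\leq1/2$. Then $q<1$ on the path, so $\zeta_y\leq C_*\zeta_x+\sqrt G$ whenever $x,y$ are adjacent sites of the path. It follows that $\zeta\leq1/2$ all along it. But the $1$-Lipschitz function defining $\zeta$ equals $1$ at the odd integer. On a bond $xy$ where $w$ passes through this integer we thus have $|w_x-w_y|\geq1$ and $a_{xy}\geq3/4$. This contradicts $G\leq1/4$. We have shown that $G\geq C^{-m}$.

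Since $0\leq\zeta-(n-w)_+\leq1$, every bond satisfies
$$|W_x-W_y|\leq1+|w_x-w_y|-|\zeta_x-\zeta_y|\leq1+\sqrt{a_{xy}}\leq2+a_{xy}.$$
Hence $\Delta\leq2m+G\leq(2mC^m+1)G$, which proves \eqref{onepath}.

Now cut $[z,z']$ into $\lceil\delta|z-z'|/2\rceil$ equal pieces. The sites nearest to the ends of a piece are joined by a path of at most $C/\delta$ bonds, and each site lies on a bounded number of these paths. Adding the inequalities \eqref{onepath} gives the lemma.
\end{proof}

\subsection{Translation by an almost period}

\begin{lem}\label{shift}
Let $R\geq C$, and let $u$ be minimal in $B_{2R}$, with $\sum_{B_{2R}}|\nabla u|^{2+\sigma}\leq CR^d$. Let $|h|\leq R/2$, and assume that $B_{2R}$ contains at most $CR^d/K$ of the $(1/K)$-defects of $h$. Put $v_x=u(x+h)$. If $\varphi$ is supported in $B_R$ and $|\nabla\varphi|\leq2+|\nabla(v-u)|$, then
$$\Ee(v-\varphi)-\Ee(v)\geq-CR^dK^{-\sigma/3}.$$
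\end{lem}

\begin{proof}
Put $\tilde\varphi_y=\varphi(y-h)$. We compare the two sums
$$\sum_x[\Hh_x(v-\varphi)-\Hh_x(v)]\qquad\text{and}\qquad\sum_y[\Hh_y(u-\tilde\varphi)-\Hh_y(u)].$$
The second one is non negative. Only indices with $x$ or $y-h$ in $B_{R+C}$ contribute. If $x$ is not a defect, the term $x$ of the first sum and the term $x+h$ of the second differ by at most $2/K$.

At most $CR^d/K$ terms remain. They are bounded by $C(1+|\nabla v|_x^2+|\nabla\varphi|_x^2)$ in the first sum and by $C(1+|\nabla u|_y^2+|\nabla\tilde\varphi|_y^2)$ in the second. An increment of $v$ along a bond at $x$ is a sum of boundedly many increments of $u$ near $x+h$, and the increments of $\tilde\varphi$ are controlled by those of $\varphi$ in the same way. So the powers $2+\sigma$ of these four gradients have sums at most $CR^d$ over the contributing indices. By H\"older's inequality, the remaining terms total at most $CR^dK^{-\sigma/(2+\sigma)}$.
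\end{proof}

\subsection{Going down one scale}
Given $u$ and $\rho$, let $f(z)=u(z)-\rho\cdot z$. We say that $P(k,b)$ holds on a ball if
$$f(z+te)-f(z)\leq kt+b$$
whenever $t\geq0$, $e$ is one of the vectors $\pm e_1,\dots,\pm e_d$, and $z$ and $z+te$ lie in the ball. The following proposition replaces the Birkhoff property.

\begin{prop}\label{step}
There are constants $K_0$ and $\gamma>0$ with the following property. Let $|\rho|\leq1$, $0\leq k\leq1$ and $K\geq K_0$, and let $b$ be $K$-regular. If $u$ is minimal in $B_r(z_0)$ and $P(k,b)$ holds there, then
$$P\Bigl(k+\frac C{\log K},\ K^{-\gamma}b\Bigr)\quad\text{holds on }B_{r-Kb}(z_0).$$
\end{prop}

\begin{proof}
Put
$$\delta=\frac{C_0}{\log K},\qquad\theta=e^{-1/\delta},\qquad\theta_1=\theta^{2/\alpha},\qquad N=\theta^{-2C_1},\qquad m=2d+1,$$
so that $K=\theta^{-C_0}$. We shall choose $C_1\geq1$, then $C_0$ much larger, and finally $K_0$ so large that $\delta$ is small. Until these choices are made, the constants $C$ do not depend on $C_0$ or $C_1$.

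Fix a direction $e$, and take any point of $B_{r-Kb}(z_0)$ as the origin. It suffices to prove that
\begin{equation}\label{goal}
f(te)-f(0)\leq(k+(m+1)\delta)t+m\theta b\qquad\text{for }0\leq t\leq b/\delta.
\end{equation}
Indeed, for larger $t$ this inequality follows from $P(k,b)$, and $m\theta\leq K^{-\gamma}$ with $\gamma=1/(2C_0)$.

\medskip
\noindent{\bf Step 1: the bad sets.} For $0\leq i\leq m$, let $k_i=k+(i+1)\delta$ and $R_i=(m+1-i)Nb$. Define
$$F^i_t(z)=f(z+te)-f(z)-k_it-i\theta b,$$
$$X_i=\{z\in B_{R_i}:\ F^i_t(z)>0\text{ for some }t\in[0,b/\delta]\}.$$
Let $M_i$ be the number of cells of the grid $b\mz^d$ which meet $X_i$. Clearly $M_0\leq CN^d$, and \eqref{goal} will follow from $M_m=0$.

For $C_0$ large we have $B_{5R_0}\subset B_{Kb}$ and $b\geq K\geq\theta_1^{-2}$. By $P(k,b)$, the oscillation of $u$ is at most $Cb$ on each ball of radius $2b$ in $B_{Kb}$. Lemma \ref{apriori} then gives, for $y,y'\in B_{4R_0}$,
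\begin{equation}\label{local}
\sum_{B_b(y)}|\nabla u|^{2+\sigma}\leq Cb^d,\qquad|u(y)-u(y')|\leq C\theta^2b\quad\text{if }|y-y'|\leq2\theta_1b.
\end{equation}

Fix $i<m$ and write $F_t=F^i_t$. Let $\Tt$ be the set of multiples of $\theta_1b$ in $[0,b/\delta]$. It has at most $\theta^{-C}$ elements. For each $t\in\Tt$, the regularity of $b$ provides a vector $h$ with $|h-te|\leq b/K\leq\theta_1b$. Let $v_x=u(x+h)$, and let $n$ be an even integer nearest to $(\rho\cdot e+k_i)t+(i+\frac14)\theta b$. Denote by $w^t$, $W^t$ and $g^t$ the functions attached to the pair $(u,v)$ and the level $n$. By \eqref{local}, $w^t-n=F_t-\theta b/4+O(\theta^2b)$ on $B_{2R_0}$. Therefore
\begin{equation}\label{compare}
F_t-\theta b/3\leq w^t-n\leq F_t\leq b\qquad\text{on }B_{2R_0},
\end{equation}
where the last inequality comes from $P(k,b)$.

\medskip
\noindent{\bf Step 2: the gain is bounded by the size of $X_i$.} Apply Lemma \ref{fold} with
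$$A=\Q\cap B_{R_i-Nb/2},\qquad D=\Q\cap B_{R_i},\qquad\psi=\frac4N\dist(\,\cdot\,,B_{R_i-Nb/4}).$$
We can take $\kappa=C/N$. Since $\psi\geq b$ outside $D$, the boundary assumption follows from \eqref{compare}. Again by \eqref{compare}, the sites of $D$ where $w^t>n$ belong to $X_i$. By \eqref{local}, the sum of $1+|\nabla w^t|$ over a cell meeting $X_i$ is at most $Cb^d$. Now $u$ is minimal, and Lemma \ref{shift} applies to $v$ with $R=R_0$. We obtain
\begin{equation}\label{upper}
\sum_Ag^t\leq Cb^d\Bigl(\frac{M_i}N+N^dK^{-\sigma/3}\Bigr).
\end{equation}

\medskip
\noindent{\bf Step 3: each point of $X_{i+1}$ produces a gain.} Let $z\in X_{i+1}$. There is $s\in(0,b/\delta]$ such that the increments $I_j=f(z+(j+1)se)-f(z+jse)$ satisfy
$$I_0>k_is+\delta s+(i+1)\theta b.$$
As long as $I_0,\dots,I_{j-1}$ all exceed $k_is$, their sum exceeds $(k+\delta)js$, and $P(k,b)$ forces $js<b/\delta$. So there is a first index $J\geq1$ with $I_J\leq k_is$, and $t'=Js$ is less than $b/\delta$. We have
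$$F_{t'}(z)\geq I_0-k_is-i\theta b>\delta s+\theta b,\qquad F_{t'}(z)-F_{t'}(z+se)=I_0-I_J>\delta s+\theta b.$$
Together, these two inequalities give
$$F_{t'}(z)_+-F_{t'}(z+se)_+>\delta s+\theta b.$$
Choose $t\in\Tt$ within $\theta_1b$ of $t'$. By \eqref{local} and \eqref{compare},
$$W^t(y)-W^t(y+se)\geq\delta s+\theta b/2\qquad\text{for all }y\in B_{\theta_1b}(z).$$
By Lemma \ref{path}, the sum of $g^t$ over the sites within $C/\delta$ of $[y,y+se]$ is at least $\theta^Cb$. Integrate this inequality over the section of $B_{\theta_1b}(z)$ through $z$ orthogonal to $e$. A given site is counted for a set of $y$ of measure at most $(C/\delta)^{d-1}$. Hence
\begin{equation}\label{lower}
\sum_{B_{2b/\delta}(z)}g^t\geq\theta^Cb^d.
\end{equation}
The sites of this ball belong to $A$, because $N\geq4/\delta$.

\medskip
\noindent{\bf Step 4: conclusion.} Pick one point of $X_{i+1}$ in each of the $M_{i+1}$ cells. A site lies in at most $C\delta^{-d}$ of the corresponding balls in \eqref{lower}. Summing \eqref{upper} over $t\in\Tt$, we get
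$$M_{i+1}\leq\theta^{-C}\Bigl(\frac{M_i}N+N^dK^{-\sigma/3}\Bigr).$$
Choose for $C_1$ the exponent $C$ in this inequality. Then take $C_0$ so large that $N^{d+1}K^{-\sigma/3}\leq1/4$. We obtain $M_{i+1}\leq N^{-1/2}M_i+1/4$. Since $m=2d+1$,
$$M_m\leq CN^{d-m/2}+\frac12=CN^{-1/2}+\frac12<1.$$
As $M_m$ is an integer, it vanishes.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{From one large scale to all scales}

\begin{prop}\label{flat}
Assume {\rm(AP2)}. There are $\epsilon_*>0$ and a non increasing function $\omega$, tending to $0$ at infinity, with the following property. Let $\rho\in\mr^d$ and $0<\epsilon\leq\epsilon_*$. Let $u$ be minimal in $B_R(z)$, and assume that $f(y)=u(y)-\rho\cdot y$ has oscillation at most $\epsilon R$ on this ball. Then, for all sites $x\neq y$ of $B_{R/2}(z)$,
$$|u_x-u_y-\rho\cdot(x-y)|\leq(1+|\rho|)\Bigl(\omega(|x-y|)+\frac C{|\log\epsilon|}\Bigr)|x-y|.$$
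In Example {\rm(A)} one can take $\omega(r)=C/\log(2+r)$.
\end{prop}

\begin{proof}
For an integer $l\geq1$, the configuration $u/l$ is minimal in $B_R(z)$ for the functions $l^{-2}U_{xy}(l\,\cdot)$ and $l^{-2}V_x(l\,\cdot)$. These satisfy our assumptions with the same $\Lambda$, and regular lengths remain regular. Taking $|\rho|\leq l\leq1+|\rho|$, we are reduced to the case $|\rho|\leq1$. We may also assume $\gamma\leq1/(2d)$.

Let $j_0$ be the integer with $\epsilon R\leq2^{j_0}<2\epsilon R$. Then $P(0,2^{j_0})$ holds on $B_R(z)$. Put
$$T(j)=\sum_{i\geq j/2}(1+L_i)^{-2},\qquad\lambda_j=\min\Bigl(L_j,\frac{\log_2R-j}2\Bigr).$$
Let $j_*$ be a large constant. We claim that for every integer $j_1\geq j_*$,
\begin{equation}\label{claim}
P\Bigl(CT(j_1)+\frac C{|\log\epsilon|},\ 2^{j_1}\Bigr)\quad\text{holds on }B_{R/2}(z).
\end{equation}
This is clear if $j_1\geq j_0$. Otherwise, since $L_j\to\infty$, our choice of $j_*$ and $\epsilon_*$ can ensure that $\lambda_j\geq\max(\log_2K_0,2/\gamma)$ for $j_1<j\leq j_0$. For such $j$, Proposition \ref{step} with $K=2^{\lambda_j}$ leads from $P(k,2^j)$ to
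$$P(k+C/\lambda_j,\ 2^{j-p}),\qquad p=\lfloor\gamma\lambda_j\rfloor,$$
provided $k\leq1$. It reduces the radius of the ball by at most $\sqrt{R2^j}$. By \eqref{lip}, we have $p\leq j/2$, and $\lambda_j/2\leq\lambda_i\leq2\lambda_j$ for $j-p<i\leq j$. Hence
$$\frac1{\lambda_j}\leq C\sum_{j-p<i\leq j}\lambda_i^{-2}.$$
Start from $j_0$ and repeat this operation until the index is at most $j_1$. The total increase of $k$ is at most
$$C\sum_{j_1/2\leq i\leq j_0}\Bigl((1+L_i)^{-2}+(\log_2R-i)^{-2}\Bigr)\leq CT(j_1)+\frac C{|\log\epsilon|}.$$
This is less than $1$ for $j_*$ large and $\epsilon_*$ small, so all the steps are legitimate. The total loss of radius is at most $C\sqrt\epsilon R\leq R/2$. This proves \eqref{claim}.

Going from $x$ to $y$ along $d$ segments parallel to the axes, we get the proposition with
$$\omega(r)=C\inf_{j\geq j_*}\bigl(T(j)+2^j/r\bigr).$$
In Example (A), Lemma \ref{cp} gives $T(j)\leq C/j$, and we take $2^j$ close to $\sqrt r$.
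\end{proof}

\subsection{Existence of a rotation vector}
Let $u$ be minimal with rotation vector $\rho$. Proposition \ref{flat} applies on $B_R$, with $\epsilon\to0$ as $R\to\infty$. This gives \eqref{unif}.

Now let $u$ be minimal and recurrent. Its increments are bounded. So, along a sequence $R\to\infty$, the functions $u(R\,\cdot)/R$ converge locally uniformly to a Lipschitz function. By Rademacher's theorem the limit is differentiable at some point. Let $\rho$ be its gradient there. We obtain balls $B_{R_n}(z_n)$, with $R_n\to\infty$, on which the oscillation of $u(y)-\rho\cdot y$ is at most $\epsilon_nR_n$, with $\epsilon_n\to0$.

Fix two sites $x\neq y$ and $\eta>0$. For $n$ large, recurrence provides $h$ such that $x+h$ and $y+h$ are sites of $B_{R_n/2}(z_n)$ and
$$|(u_{x+h}-u_{y+h})-(u_x-u_y)|\leq\eta.$$
Apply Proposition \ref{flat} to these two sites, then let $n\to\infty$ and $\eta\to0$. We find that $u$ satisfies \eqref{unif}, so it has rotation vector $\rho$. Part (i) is proved.

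\subsection{Continuity of the rotation vector}
Let minimal configurations $u^n$, with rotation vectors $\rho_n$, converge to $u$ at every site. Then $u$ is minimal. Let $x_0,x_1,\dots,x_d$ be the sites nearest to $0,re_1,\dots,re_d$. If $r$ is a large enough constant, \eqref{unif} gives
$$r|\rho_n|\leq\max_i|u^n_{x_i}-u^n_{x_0}|+\frac r2(1+|\rho_n|).$$
So the sequence $\rho_n$ is bounded. If $\rho$ is one of its limit points, then $u$ satisfies \eqref{unif} with this $\rho$. Hence $u$ has a rotation vector, and $\rho_n$ converges to it. Part (ii) is proved.

\subsection{Construction of minimal configurations}
To use Proposition \ref{flat}, we need one large ball on which some minimal configuration is nearly affine. The next proposition provides many. It does not use (AP).

\begin{prop}\label{many}
Let $\rho\in\mr^d$ and $\eta>0$. There are cubes $D_n$, with sides tending to infinity, and a non decreasing function $\phi(r)=o(r)$ with the following property. For every $R$ there is a measurable set $Z_R$, with $\liminf_n|Z_R\cap D_n|/|D_n|\geq1-\eta$, such that for each $z\in Z_R$ some configuration $u$, minimal in $B_R(z)$, satisfies
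$$\osc_{y\in B_r(z)}\bigl(u(y)-\rho\cdot y\bigr)\leq\phi(r)\qquad\text{for all }r\leq R.$$
\end{prop}

\begin{proof}
In this proof the constants may depend on $\rho$, and we may assume that $R$ is large.

\medskip
\noindent{\bf Step 1: minimization on cells.} Let $s$ be a large power of $2$, and cut $\mr^d$ into the half open cells of the grid $s\mz^d$. Call a site {\it $s$-free} if its distance to the boundary of its cell exceeds the maximal length of a bond. Set $u^s_x=\rho\cdot x$ at the other sites. In each cell, choose the values of $u^s$ at the free sites so as to minimize the sum of the $\Hh_x$ over the cell. These problems are independent, and $u^s$ is minimal in the set of free sites. Comparison with the configuration $\rho\cdot x$ and the Poincar\'e inequality give, on each cell,
\begin{equation}\label{cell}
\sum|\nabla u^s|^2\leq Cs^d,\qquad\sum|u^s_x-\rho\cdot x|\leq Cs^{d+1}.
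\end{equation}

By a diagonal argument, there are cubes $D_n=[0,2^{k_n})^d$, with $k_n\to\infty$, such that
$$\beta_s=\lim_n\frac1{|D_n|}\sum_{D_n}\Hh_x(u^s)$$
exists for all $s$. If $S\geq s$, then $s$-free sites are $S$-free. So $\beta_s$ is non increasing. It is bounded below, and we call its limit $\beta$.

\medskip
\noindent{\bf Step 2: comparison of two grids.} Let $S\geq s$. At the $S$-free sites, let $g^{s,S}$ be the sum of the gains of the pairs $(u^s,u^S)$ and $(u^S,u^s)$ above the level $0$. Put $g^{s,S}=0$ elsewhere. Apply Lemma \ref{fold} with $\psi=0$, and with $A=D$ the set of $S$-free sites of one cell of side $S$. In this cell, both modified configurations have at least the energy of $u^S$. Summing over the cells, we get
\begin{equation}\label{mean}
\limsup_n\frac1{|D_n|}\sum_{D_n}g^{s,S}\leq C(\beta_s-\beta).
\end{equation}

Let $w=u^S-u^s$, $j\geq1$ and $r\geq Cj$, and suppose that all the sites of $B_{2r}(z)$ are $S$-free. Join two independent uniform points $y,y'$ of $B_r(z)$ by $d$ segments parallel to the axes. A given site is within $Cj$ of one of them with probability at most $d(Cj/r)^{d-1}$. Apply Lemma \ref{path}, with $\delta=1/j$, to the positive and negative parts of $w$. For some constant $C_2$, it shows that the mean of $|w(y)-w(y')|$ is at most
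\begin{equation}\label{poinc}
\frac{Cr}j+e^{C_2j}r^{1-d}\sum_{B_{2r}(z)}g^{s,S}.
\end{equation}

\medskip
\noindent{\bf Step 3: choice of the centers.} Choose an increasing sequence $s_j$ such that $je^{C_2j}(\beta_{s_j}-\beta)\leq2^{-j}$, and put
$$G=|\nabla u^S|^2+\sum_{j:\ s_j\leq S}je^{C_2j}g^{s_j,S}.$$
By \eqref{cell} and \eqref{mean}, the upper limit of the means of $G$ on $D_n$ is bounded independently of $S$. Let $Z_R$ be the set of points $z$ such that $B_{CR}(z)$ lies in one cell of side $S$, contains only $S$-free sites, and satisfies
$$\sum_{B_r(z)}G\leq C_\eta r^d\qquad\text{for all }r\leq CR.$$
Take $C_\eta$ to be a large multiple of $1/\eta$, and take $S$ large in terms of $R$ and $\eta$. By the Hardy-Littlewood maximal inequality, $Z_R$ then has the required density.

Let $z\in Z_R$, $f(y)=u^S(y)-\rho\cdot y$ and $C\leq r\leq R$. The Poincar\'e inequality and Lemma \ref{apriori} give
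$$|f(y)-f(y')|\leq C'_\eta r^{1-\alpha}(1+|y-y'|)^\alpha\qquad\text{on }B_r(z).$$
In particular the oscillation of $f$ on this ball is at most $C''_\eta r$. If moreover $r\geq Cjs_j$, then \eqref{cell} and \eqref{poinc}, with $s=s_j$, show that $f$ is within $C'_\eta r/j$ of a constant in the mean on $B_r(z)$. Averaging over subcubes of side $\tau r$, with $\tau=j^{-1/(d+\alpha)}$, we obtain
$$\osc_{B_r(z)}f\leq C''_\eta\bigl(\tau^\alpha+\tau^{-d}/j\bigr)r=2C''_\eta\,j^{-\alpha/(d+\alpha)}\,r.$$
These bounds do not depend on $R$, and they define $\phi$.
\end{proof}

Assume now (AP), and fix $\rho$. By Proposition \ref{many}, there are configurations $u^n$ which satisfy the hypotheses of Proposition \ref{flat} on balls $B_{R_n}(z_n)$, with $\epsilon_n\to0$ and with $R_n$ as large as we wish. By (AP1), we can arrange that some vector $h_n$ has no $(1/n)$-defect in $B_n$ and satisfies $B_{2n}(h_n)\subset B_{R_n/2}(z_n)$.

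Consider the configurations $x\mapsto u^n(x+h_n)$, and subtract integers so that their values at a fixed site lie in $[0,1)$. By Proposition \ref{flat}, a subsequence converges at every site to a configuration $u$ which satisfies \eqref{unif}. For a fixed $\varphi$ with finite support and for $n$ large, adding $\varphi$ lowers the energy of the $n$-th configuration by at most $C_\varphi/n$. Hence $u$ is minimal, with rotation vector $\rho$.

It remains to obtain recurrence. Consider the translates of the triple formed by $\Q$, the family $(V_x)$, and $u$ modulo the addition of an integer. Their closure for local convergence is compact, by finite local complexity, Ascoli's theorem and \eqref{unif}. It therefore contains a minimal closed invariant set. Recall Gottschalk's theorem: a point of a compact $\mr^d$-space has a minimal orbit closure if and only if its return vectors to each of its neighborhoods are relatively dense. By (AP1), the orbit closure of $(\Q,(V_x))$ is minimal. Our minimal set thus projects onto it, and contains a point lying above $(\Q,(V_x))$ itself. The corresponding configuration is recurrent. It is minimal and satisfies \eqref{unif}, since both conditions are closed. Part (iii) is proved.

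\subsection{Order}
Let $(u,v)$ be as in Part (iv), and let $w=v-u$. Define $g^0$ and $g^1$ by the formulas for the gain, with $\zeta=\dist(w,2\mz)$ and $\zeta=\dist(w+1,2\mz)$ respectively. Let $M$ be the least even integer exceeding $1+\max_{B_{4R}}|w|$. The rotation vectors are equal, so $M=o(R)$.

On $B_R$, the functions $g^0$ and $g^1$ are the gains of $(u,v)$ and $(u,v+1)$ above the level $-M$. Apply Lemma \ref{fold} with $A=\Q\cap B_R$, $D=\Q\cap B_{3R}$ and $\psi=(M/R)\dist(\,\cdot\,,B_{2R})$. Since $u$ and $v$ are minimal and have bounded increments,
$$\sum_{B_R}(g^0+g^1)\leq CMR^{d-1}=o(R^d).$$
Now $g^0_x+g^1_x$ is a continuous function of the values of $w$ at $x$ and its neighbors, and it does not change when an integer is added to $w$. If it were positive at one site, recurrence would bound it from below on a relatively dense set. Hence $g^0=g^1=0$.

Suppose that $w-n$ is neither everywhere positive nor everywhere negative, and take $\zeta=\dist(w-n,2\mz)$. On some bond, $w$ passes through $n$. By \eqref{touch}, $\zeta$ vanishes at an end of this bond. Since $q=0$ and the graph is connected, $\zeta$ vanishes everywhere. Since $a_{xy}=0$ on all bonds, $w$ is constant, and thus equal to $n$. The proof of Theorem \ref{main} is complete.

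\section{Proof of Theorem \ref{general}}\label{proof2}

\subsection{Almost every element of the hull}
Fix $\rho$ and $\eta$, and apply Proposition \ref{many}. For an integer $R$, let $Y_R$ be the closure of $\{\Q-z:z\in Z_R\}$ in the hull. By unique ergodicity, the law of $\Q-z$, for $z$ uniform in $D_n$, converges weakly to $\mu$. As $Y_R$ is closed, $\mu(Y_R)\geq1-\eta$. So the elements $\Q'$ which lie in infinitely many $Y_R$ form a set of measure at least $1-\eta$.

Such a $\Q'$ is the limit of a sequence $\Q-z_n$, with $z_n\in Z_{R_n}$ and $R_n\to\infty$. Translate the corresponding configurations by $-z_n$ and normalize them by integers. The bound $\phi$ allows us to extract a limit $u$, which is a configuration on $\Q'$. It is minimal because the data have short range. The oscillation of $u_x-\rho\cdot x$ on $\Q'\cap B_r$ is at most $\phi(r+1)$, so $u$ has rotation vector $\rho$. Since $\eta$ is arbitrary, Part (i) follows.

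\subsection{A quasicrystal with no rotation vector}
Let $d\geq2$ and $\Sigma\subset\mz^d$. On $\mz^d$ with its nearest neighbor bonds, take $V_x=0$ and $U_{xy}(t)=t^2/4$, except that $U_{x+e_1,x}(t)=t^2/4-t$ when $x\in\Sigma$. Let $\Delta$ be the discrete Laplacian. A minimal configuration satisfies
\begin{equation}\label{EL}
-\sum_xu_x\Delta\varphi(x)=\sum_{x\in\Sigma}\bigl(\varphi(x+e_1)-\varphi(x)\bigr)
\end{equation}
for all $\varphi$ with finite support.

Let $p(x)=x_1/\|x\|^d$, with the Euclidean norm, and $p(0)=0$. Let $\chi$ be smooth, equal to $1$ on $B_1$ and to $0$ outside $B_2$. Denote by $I_R(\Sigma)$ the right hand side of \eqref{EL} for $\varphi(x)=\chi(x/R)p(x)$. The function $p$ is harmonic in $\mr^d\setminus\{0\}$ and homogeneous of degree $1-d$. Hence $|\Delta\varphi(x)|\leq C(1+|x|)^{-d-3}$ on $B_{R-1}$, and $|\Delta\varphi|\leq CR^{-d-1}$ on the rest of $B_{2R+1}$. So if \eqref{EL} has a solution with at most linear growth, then $I_R(\Sigma)$ is bounded for $R\geq2$. This is the case when $\Sigma$ is periodic, because minimizing the energy per period gives a periodic solution.

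We now build a Toeplitz set $\Sigma$ for which $I_R(\Sigma)$ is unbounded. Start with $\Sigma_0=\emptyset$, $P_0=1$ and $H_0=\mz^d$. Suppose we have a set $\Sigma_{k-1}$, invariant under $P_{k-1}\mz^d$, and a coset $H_{k-1}$ of this lattice disjoint from it. Let
$$S_k=\{x\in H_{k-1}\cap B_{R_k-1}:\ p(x+e_1)>p(x)\}.$$
Far out in an open cone around $e_2$ we have $p(x+e_1)-p(x)\geq c|x|^{-d}$. Thus $I_{R_k}(S_k)\to+\infty$ as $R_k\to\infty$, while $I_{R_k}(\Sigma_{k-1})$ stays bounded. Choose $R_k\geq k+1$ with $I_{R_k}(\Sigma_{k-1}\cup S_k)\geq k$. Then choose a multiple $P_k>10R_k$ of $P_{k-1}$, so large that $H_{k-1}$ contains a coset $H_k$ of $P_k\mz^d$ which avoids $B_{3R_k}$. Put
$$\Sigma_k=\Sigma_{k-1}\cup(S_k+P_k\mz^d),\qquad\Sigma=\bigcup_k\Sigma_k.$$

Outside $H_k$, the set $\Sigma$ coincides with the periodic set $\Sigma_k$. This has three consequences. First, the pattern of $\Sigma$ in $B_{3R_k}$ repeats periodically, so $\Sigma$ is repetitive. Next, $H_k$ has density $P_k^{-d}\to0$, so the patterns of $\Sigma$ are uniformly distributed. Finally, $I_{R_k}(\Sigma)\geq k$, so no minimal configuration grows at most linearly.

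To end, move each site of $\Sigma$ by $e_1/10$. We obtain a quasicrystal. Both $\Sigma$ and its complement are relatively dense, so a pattern of bounded radius tells which sites have been moved. The bonds and the functions $U_{xy}$ therefore have short range. This proves Part (ii).

\section{Final remarks}\label{fin}

\subsection{Distance to a plane}
For a crystal, Part (iv) of Theorem \ref{main} applies to a recurrent minimal configuration and any of its translates by a period. It gives back the Birkhoff property, and with it the boundedness of $u_x-\rho\cdot x$. This boundedness is lost on a quasicrystal. Take $\Q=\{n\in\mz: n\sqrt2\bmod1\in[0,1/2)\}$, with bonds between consecutive sites, $U_{xy}(t)=t^2$ and $V_x=0$. This is a case of Example (A). Its minimal configurations are the affine functions of the rank of the site. By Kesten's theorem \cite{Ke}, the rank of the site $n$ does not stay within bounded distance of $n/2$. We do not know the best function $\omega$ in \eqref{unif} for the Penrose tiling.

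\subsection{The hypotheses}
We do not know whether bounded increments, without recurrence, suffice in Part (i) of Theorem \ref{main}. Nor do we know whether the theorem holds for all linearly repetitive quasicrystals, since these need not satisfy (AP2). Finally, the invariance under $u\mapsto u+1$ is essential in Lemma \ref{fold}. It plays the part that the relabelling of the atoms plays for the chain of \cite{GGP}. Models with no exact symmetry at all, and models with vector valued heights, are outside the scope of this method.

\begin{thebibliography}{NWXZ}

\bibitem[AS]{AS} S. N. Armstrong and Z. Shen, {\it Lipschitz estimates in almost-periodic homogenization}, Comm. Pure Appl. Math. 69 (2016).

\bibitem[AD]{AD} S. Aubry and P. Y. Le Daeron, {\it The discrete Frenkel-Kontorova model and its extensions I}, Physica D 8 (1983).

\bibitem[AL]{AL} M. Avellaneda and F.-H. Lin, {\it Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. 40 (1987).

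\bibitem[BG]{BG} M. Baake and U. Grimm, {\it Aperiodic Order, Vol. 1}, Cambridge University Press, 2013.

\bibitem[Ba]{Ba} V. Bangert, {\it On minimal laminations of the torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 6 (1989).

\bibitem[Bl]{Bl} M. L. Blank, {\it Metric properties of minimal solutions of discrete periodical variational problems}, Nonlinearity 2 (1989).

\bibitem[Ca]{Ca} J. W. S. Cassels, {\it An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem[De]{De} T. Delmotte, {\it Parabolic Harnack inequality and estimates of Markov chains on graphs}, Rev. Mat. Iberoamericana 15 (1999).

\bibitem[DS]{DS} J. Du and X. Su, {\it On the existence of solutions for Frenkel-Kontorova models on quasi-crystals}, arXiv:2012.15594.

\bibitem[GGP]{GGP} J.-M. Gambaudo, P. Guiraud and S. Petite, {\it Minimal configurations for the Frenkel-Kontorova model on a quasicrystal}, Comm. Math. Phys. 265 (2006).

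\bibitem[GPT1]{GPT} E. Garibaldi, S. Petite and P. Thieullen, {\it Calibrated configurations for Frenkel-Kontorova type models in almost periodic environments}, Ann. Henri Poincar\'e 18 (2017).

\bibitem[GPT2]{GPT2} E. Garibaldi, S. Petite and P. Thieullen, {\it Classification of discrete weak KAM solutions on linearly repetitive quasi-periodic sets}, arXiv:2308.13058.

\bibitem[Gi]{Gi} E. Giusti, {\it Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem[Ke]{Ke} H. Kesten, {\it On a conjecture of Erd\H{o}s and Sz\"usz related to uniform distribution mod 1}, Acta Arith. 12 (1966).

\bibitem[KLR]{KLR} H. Koch, R. de la Llave and C. Radin, {\it Aubry-Mather theory for functions on lattices}, Discrete Contin. Dynam. Systems 3 (1997).

\bibitem[LMS]{LMS} J.-Y. Lee, R. V. Moody and B. Solomyak, {\it Pure point dynamical and diffraction spectra}, Ann. Henri Poincar\'e 3 (2002).

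\bibitem[LV]{LV} R. de la Llave and E. Valdinoci, {\it Ground states and critical points for Aubry-Mather theory in statistical mechanics}, J. Nonlinear Sci. 20 (2010).

\bibitem[Ma]{Ma} J. N. Mather, {\it Existence of quasi-periodic orbits for twist homeomorphisms of the annulus}, Topology 21 (1982).

\bibitem[Mo]{Mo} J. Moser, {\it Minimal solutions of variational problems on a torus}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986).

\bibitem[NWXZ]{NWXZ} W. Niu, Y. Wang, Y. Xu and J. Zhuge, {\it Quantitative estimates in quasiperiodic elliptic homogenization with arbitrary frequencies}, arXiv:2611.39294.

\bibitem[Sh]{Sh} S. Sheffield, {\it Random surfaces}, Ast\'erisque 304 (2005).

\bibitem[Tr]{Tr} R. Trevi\~no, {\it Equilibrium configurations for generalized Frenkel-Kontorova models on quasicrystals}, Comm. Math. Phys. 371 (2019).

\end{thebibliography}

\end{document}
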